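\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ops}{\mathbb{L}}
\newcommand{\dns}{\mathbb{K}}
\newcommand{\leb}{\mathcal{L}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ph}{\varphi}
\newcommand{\thet}{\vartheta}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\setlist[enumerate]{label=\textnormal{(\alph*)}}

\begin{document}

\title[A short proof of the harmonic extension theorem]{A short proof of the harmonic extension theorem for non-symmetric operators with completely monotone kernels}
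\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Kwaśnicki states that the Dirichlet-to-Neumann map is a bijection between elliptic operators $a(dy) \partial_{xx} + 2 b(y) \partial_{xy} + \partial_{yy}$ and Lévy operators on $\R$ with completely monotone kernels. Its inverse part was obtained from the work of Eckhardt and Kostenko, which in turn rests on de~Branges' theory. We prove the whole theorem directly, in its original generality. Uniqueness of the coefficients follows from a comparison of four scalar functions at a single height $y$. The argument needs no spectral theorem, no Hilbert spaces of entire functions and no ordering theorem.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

This note contains a short, self-contained proof of the main result of~\cite{k22}. That result concerns the equation
\begin{equation}
\label{eq:pde}
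 a(dy) \partial_{xx} u(x, y) + 2 b(y) \partial_{xy} u(x, y) + \partial_{yy} u(x, y) = 0
\end{equation}
in a half-plane or a strip, and the operator $K$ which sends the boundary values of a solution to its normal derivative. It says that the operators arising in this way are exactly those of the form
\begin{equation}
\label{eq:levy}
\begin{aligned}
 K f(x) & = \alpha f''(x) + \beta f'(x) - \gamma f(x) \\
 & \qquad + \int_{-\infty}^\infty \bigl(f(x + s) - f(x) - s f'(x) \ind_{(-1, 1)}(s)\bigr) \nu(s) ds ,
\end{aligned}
\end{equation}
with $\nu$ completely monotone on either side of the origin, and that each of them comes from only one equation. The precise statement is Theorem~\ref{thm:main} below.

The best known instance is the Caffarelli--Silvestre representation of fractional powers of $-\partial_{xx}$ in~\cite{cs07}. The general symmetric case $b = 0$ was derived by Kwaśnicki and Mucha~\cite{km18} from Krein's theory of strings, for which we refer to~\cite{dm76}. The operators~\eqref{eq:levy} generate the Lévy processes studied in~\cite{r83,k19}.

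The difficult assertion is that $K$ determines the coefficients. In~\cite{k22} it is quoted from Eckhardt and Kostenko~\cite{ek16}, who reduce it to de~Branges' inverse theorem for canonical systems. The proofs of the latter that we know of (see~\cite{db68,r18,r14}) follow a common route. One attaches to the system a chain of Hilbert spaces of entire functions and embeds these spaces in $\leb^2(\mu)$, where $\mu$ is the spectral measure. One then proves the ordering theorem, according to which any two such spaces are nested. Finally, the coefficients are recovered from the chain, with separate care for the so-called indivisible intervals.

We use none of these steps. Given two equations with the same operator $K$, we fix a height $y$, and for $j = 1, 2$ we consider two solutions of the associated ODE: the solution $D_j$ which vanishes on the boundary, and the decaying solution $\psi_j$. Both are evaluated at $y$ and regarded as functions of the spectral parameter. The products $D_1 \psi_1$ and $D_2 \psi_2$ are Cauchy integrals with respect to $\mu$. The trivial identity
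\[
 (D_1 \psi_2) (D_2 \psi_1) = (D_1 \psi_1) (D_2 \psi_2)
\]
and a growth lemma show that one of the mixed products is a Cauchy integral as well. The limits of the four products at infinity then give $\int (D_1 - D_2)^2 d\mu \le 0$, and uniqueness follows at once. The complete argument, including the growth lemma, is in Section~\ref{sec:unique}.

Several ingredients are borrowed. Lemma~\ref{lem:growth} is a variant of a theorem of Heins~\cite{h59} and of the lemma behind de~Branges' ordering theorem~\cite[Theorem~35]{db68}, and it is proved by Carleman's method~\cite{c33}. Kulikov~\cite{ku18} observed that only one of the two functions in Heins' theorem has to be of minimal type. The idea of applying such a lemma to two entire functions built from Cauchy integrals is due to de~Branges. Mixed products of solutions appear in Bennewitz's proof~\cite{b01} of the Borg--Marchenko theorem, where they are controlled by asymptotic formulae that are not available here; see also~\cite{bbw12} for left-definite equations. The closest statement to our Proposition~\ref{prop:rigid} is Eckhardt's coupling problem~\cite{e19}. It characterises the solutions at a single point when the resolvent is of trace class, and its proof goes through de~Branges spaces and the ordering theorem. What we believe to be new is the direct proof of Proposition~\ref{prop:rigid}. The remaining sections use standard methods: the Fourier transform as in~\cite{k22}, Weyl's limiting procedure, and continued fractions combined with compactness, as in the work of Stieltjes and Krein.

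\subsection{Assumptions and main result}
\label{sec:main}

We adopt the setting of~\cite{k22}.

\begin{definition}
\label{def:op}
An operator of class $\ops$ is a formal expression $L = a(dy) \partial_{xx} + 2 b(y) \partial_{xy} + \partial_{yy}$ on $\R \times [0, R)$. Here $R \in (0, \infty]$, $a$ is a locally finite non-negative measure on $[0, R)$, $b$ is a real, locally square-integrable function on $[0, R)$, defined up to a null set, and the measure
\[
 \tilde{a}(dy) = a(dy) - (b(y))^2 dy
\]
is non-negative. We write $B(y) = \int_0^y b(s) ds$.
\end{definition}

\begin{definition}
\label{def:harm}
A Borel function $u$ on $\R \times [0, R)$ is \emph{harmonic} for $L \in \ops$ if it has the following properties.
\begin{enumerate}
\item\label{harm:a} The map $y \mapsto u(\cdot, y)$ is continuous from $[0, R)$ to $\leb^2(\R)$. It is bounded if $R = \infty$, and it tends to zero at $R^-$ if $R < \infty$.
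\item\label{harm:b} The function $\tilde{u}(x, y) = u(x + B(y), y)$ has a weak derivative $\partial_y \tilde{u}$, square-integrable over $\R \times [y_1, y_2]$ for all $0 < y_1 < y_2 < R$.
\item\label{harm:c} For all $v \in C_c^\infty(\R \times (0, R))$,
\begin{equation}
\label{eq:weak}
\begin{aligned}
 & \iint u \, \partial_{xx} v \, dx \, \bigl(a(dy) - 2 b^2 dy\bigr) + \iint u \, \partial_{yy} v \, dx \, dy \\
 & \qquad - 2 \iint (\partial_y \tilde{u})(x - B(y), y) \, \partial_x v(x, y) \, b(y) \, dx \, dy = 0 .
\end{aligned}
\end{equation}
\end{enumerate}
\end{definition}

Condition~\eqref{eq:weak} is the usual weak form of~\eqref{eq:pde}, with $\partial_y u$ written as $(\partial_y \tilde{u})(x - B(y), y) - b \, \partial_x u$. (The arXiv version of~\cite{k22} prints $\tilde{a}(dy)$ in the first integral. This is a misprint: the condition is declared there to agree with the usual weak form, and it is used in that sense.)

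\begin{proposition}
\label{prop:harm}
If $L \in \ops$, then each $f \in \leb^2(\R)$ is the boundary value $u(\cdot, 0)$ of exactly one harmonic function $u$.
\end{proposition}

\begin{definition}
\label{def:dn}
With $f$ and $u$ as above, the \emph{Dirichlet-to-Neumann operator} of $L$ is
\begin{equation}
\label{eq:dn}
 K f = a(\{0\}) f'' + \lim_{y \to 0^+} \frac{u(\cdot, y) - f}{y} \, .
\end{equation}
Its domain consists of those $f \in \leb^2(\R)$ for which the limit exists in $\leb^2(\R)$ and, if $a(\{0\}) > 0$, also $f', f'' \in \leb^2(\R)$.
\end{definition}

\begin{definition}
\label{def:cm}
The class $\dns$ consists of the operators~\eqref{eq:levy} in which $\alpha, \gamma \ge 0$, $\beta \in \R$, the functions $\nu(s)$ and $\nu(-s)$ are completely monotone on $(0, \infty)$, and $\int \min\{1, s^2\} \nu(s) ds < \infty$. Such an operator is understood as the Fourier multiplier with symbol
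\begin{equation}
\label{eq:symbol}
 \hat{K}(\xi) = -\alpha \xi^2 + i \beta \xi - \gamma + \int_{-\infty}^\infty \bigl(e^{i \xi s} - 1 - i \xi s \ind_{(-1, 1)}(s)\bigr) \nu(s) ds
\end{equation}
and domain $\{f \in \leb^2(\R) : \hat{K} \hat{f} \in \leb^2(\R)\}$.
\end{definition}

\begin{theorem}[Kwaśnicki~\cite{k22}]
\label{thm:main}
\leavevmode
\begin{enumerate}
\item The Dirichlet-to-Neumann operator of every $L \in \ops$ belongs to $\dns$.
\item Every $K \in \dns$ is the Dirichlet-to-Neumann operator of exactly one $L \in \ops$.
\end{enumerate}
\end{theorem}

In Section~\ref{sec:ode} we state the corresponding theorem for an ODE and prove its direct part. Section~\ref{sec:pde} derives Proposition~\ref{prop:harm} and Theorem~\ref{thm:main} from it. The inverse part is proved in Sections~\ref{sec:unique} and~\ref{sec:exist}.

\subsection{Notation and preliminaries}
\label{sec:not}

We write $\hat{f}(\xi) = \int e^{-i \xi x} f(x) dx$ and $\C_+ = \{\im z > 0\}$, and we agree that $1 / \infty = 0$. An entire function is \emph{real} if it is real on $\R$, and it is of \emph{exponential type} if it is bounded by $C e^{C |z|}$ for some $C$. A \emph{ray} is a half-line which starts at $0$ and is not contained in $\R$; limits along rays are taken at infinity. A \emph{Pick function} is a holomorphic function $m$ on $\C \setminus \R$ such that $m(\bar{z}) = \overline{m(z)}$ and $\im m \ge 0$ in $\C_+$. If $m$ is a Pick function, not identically zero, then it has no zeros, and $-1/m$ is a Pick function too.

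Besides basic real and complex analysis and Bernstein's theorem on completely monotone functions, we use three textbook facts; see~\cite{l96,rr94}.

\begin{enumerate}[label=\textnormal{(F\arabic*)}]
\item\label{f:pick} Pick functions are precisely the functions
\begin{equation}
\label{eq:pick}
 m(z) = c z + d + \int_\R \biggl(\frac{1}{\lambda - z} - \frac{\lambda}{1 + \lambda^2}\biggr) \rho(d\lambda) ,
\end{equation}
where $c \ge 0$, $d \in \R$, $\rho \ge 0$ and $\int (1 + \lambda^2)^{-1} \rho(d\lambda) < \infty$. The measure $\rho$ is the vague limit of $\pi^{-1} \im m(\lambda + i \eps) d\lambda$ as $\eps \to 0^+$ (Stieltjes inversion), and $-i \eps \, m(i \eps) \to \rho(\{0\})$. By~\eqref{eq:pick}, a family of Pick functions bounded at $z = i$ is locally bounded, and hence normal.
\item\label{f:poisson} If $H \ge 0$ is harmonic in $\C_+$, then there is $\tau \ge 0$ such that $r^{-1} H(r e^{i \thet}) \to \tau \sin \thet$ as $r \to \infty$, for all $\thet \in (0, \pi)$. This follows from the Poisson representation of $H$ by dominated convergence.
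\item\label{f:pl} An entire function of exponential type which is bounded on each ray is constant. This is the Phragmén--Lindelöf principle in four right angles, followed by Liouville's theorem.
\end{enumerate}

\section{Auxiliary ODE}
\label{sec:ode}

Fix $L \in \ops$. The Fourier transform in $x$ turns~\eqref{eq:pde} into
\begin{equation}
\label{eq:ode}
 \ph''(dy) = \xi^2 \ph(y) a(dy) - 2 i \xi b(y) \ph'(y) dy .
\end{equation}
For $\xi \ne 0$, the substitution $z = i \xi$, $p = e^{z B} \ph$, $w = z^{-1} e^{z B} \ph'$ shows that~\eqref{eq:ode} is equivalent to
\begin{equation}
\label{eq:sys}
 dp = z (b p + w) dy , \qquad dw = -z \bigl(p \, a(dy) + b w \, dy\bigr) .
\end{equation}
We consider~\eqref{eq:sys} for all $z \in \C$, and we interpret it by integrating over intervals $[y_1, y_2)$. Thus $p$ is locally absolutely continuous, $w$ is left-continuous with locally bounded variation, and $w(0^+) = w(0) - z a(\{0\}) p(0)$.

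Picard's iteration gives a solution with arbitrary initial values $(p(0), w(0))$, in the form of a power series in $z$. In the maximum norm, its $n$th coefficient at $y$ is at most $\sigma([0, y))^n / n!$ times the initial vector, where $\sigma(dy) = a(dy) + (1 + |b|) dy$. Let $(p_N, w_N)$ and $(p_D, w_D)$ be the solutions with initial values $(1, 0)$ and $(0, 1)$. By the product rule, the Wronskian $p_1 w_2 - p_2 w_1$ of two solutions is constant. Hence every solution, on $[0, R)$ or only on $(0, R)$, is a linear combination of these two. For fixed $y$, the functions $N = p_N$ and $D = p_D / z$ are real entire functions of $z$ of exponential type, and the first iterations give
\begin{equation}
\label{eq:taylor}
\begin{aligned}
 N(y, z) & = 1 + z B(y) + z^2 \biggl(\frac{(B(y))^2}{2} - \int_0^y a([0, s)) ds\biggr) + O(|z|^3) , \\
 D(y, z) & = y + O(|z|) .
\end{aligned}
\end{equation}

For a solution $(p, w)$ we put $Q = \im(\bar{p} w)$. The product rule gives
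\begin{equation}
\label{eq:energy}
 dQ = -\im z \, \bigl(|b p + w|^2 dy + |p|^2 \tilde{a}(dy)\bigr) ,
\end{equation}
so $Q$ is non-increasing when $z \in \C_+$. If $z = i \xi$ with $\xi > 0$, then in addition
\begin{equation}
\label{eq:real}
 (|p|^2)' = -2 \xi Q , \qquad d|w|^2 = -\xi \bigl(Q(y) + Q(y^+)\bigr) a(dy) ,
\end{equation}
and in particular $|p|^2$ is convex. For such $z$, we call a solution \emph{admissible} if $R = \infty$ and $p$ is bounded, or if $R < \infty$ and $p(R^-) = 0$.

The next result is the theorem of Eckhardt and Kostenko~\cite{ek16}, written in the present variables.

\begin{theorem}
\label{thm:ode}
\leavevmode
\begin{enumerate}
\item\label{ode:a} For each $L \in \ops$ there is a unique Pick function $m$, called the \emph{Weyl function} of $L$, such that for all $\xi > 0$ the solution of~\eqref{eq:sys} with $z = i \xi$ and initial values $(1, m(i \xi))$ is admissible.
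\item\label{ode:b} Two operators of class $\ops$ with the same Weyl function are equal.
\item\label{ode:c} Every Pick function is the Weyl function of some $L \in \ops$.
\end{enumerate}
\end{theorem}

Part~\ref{ode:a} follows from items~\ref{weyl:b} and~\ref{weyl:c} of the lemma below, because a Pick function is determined by its values on the positive imaginary axis.

\begin{lemma}
\label{lem:weyl}
There is a Pick function $m$ such that the solution $(\psi, \omega)$ of~\eqref{eq:sys} with initial values $(1, m(z))$, for which $\psi = N + z m D$, has the following properties.
\begin{enumerate}
\item\label{weyl:a} For every $y \in (0, R)$, both $-N / (z D)$ and $z D \psi$ are Pick functions of $z$.
\item\label{weyl:b} If $z = i \xi$, $\xi > 0$, then $\im(\bar{\psi} \omega) \ge 0$, the functions $|\psi|$ and $|\omega|$ are non-increasing, and for $y \in (0, R)$,
\[
 |\psi(y)|^2 \le 1 - \frac{y}{R} \, , \qquad \int_y^R |\psi'(s)|^2 ds \le \frac{1}{2 y} \, .
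\]
\item\label{weyl:c} If $z = i \xi$, $\xi > 0$, and a solution $(p, w)$ is not a multiple of $(\psi, \omega)$, then $\liminf_{y \to R^-} |p(y)|$ is infinite when $R = \infty$, and positive when $R < \infty$.
\item\label{weyl:d} The measure of $m$ in~\eqref{eq:pick} has mass $1 / R$ at $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z \in \C_+$ and $r \in (0, R)$. If we had $p_D(r) = 0$, then~\eqref{eq:energy} would give $b p_D + w_D = 0$ almost everywhere in $(0, r)$. Then $p_D = 0$ and $w_D = 0$ almost everywhere in $(0, r)$, contrary to $w_D(0^+) = 1$. We may therefore define $m_r = -p_N(r) / p_D(r)$.

The solution with initial values $(1, m_r)$ has $p(r) = 0$, and so $Q \ge 0$ on $[0, r]$. In particular, $\im m_r = Q(0) \ge 0$, that is, $m_r$ is a Pick function. For $z = i \xi$, convexity gives $|p(y)|^2 \le 1 - y / r$ on $[0, r]$. Taking $z = i$ and a fixed $y > 0$, we see that $m_r(i)$ stays bounded as $r \to R^-$. By~\ref{f:pick}, along some sequence $r \to R^-$ the functions $m_r$ converge to a Pick function $m$. In the limit we obtain $\im(\bar{\psi} \omega) \ge 0$ on $[0, R)$ for $z \in \C_+$, and $|\psi(y)|^2 \le 1 - y / R$ for $z = i \xi$.

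The first function in~\ref{weyl:a} is $m_y$. For the second one, we multiply $z D \psi = p_D \psi$ by the conjugate of the Wronskian $\psi w_D - p_D \omega = 1$, and we get
\[
 \im(p_D \psi) = |p_D|^2 \im(\bar{\psi} \omega) - |\psi|^2 \im(\bar{p}_D w_D) \ge 0 \qquad (z \in \C_+) .
\]

Now let $z = i \xi$ and $Q = \im(\bar{\psi} \omega)$. Since $Q \ge 0$, the monotonicity in~\ref{weyl:b} follows from~\eqref{eq:real}. By~\eqref{eq:energy} and~\eqref{eq:real},
\[
 \int_y^R |\psi'|^2 ds \le \xi Q(y) \le \frac{\xi}{y} \int_0^y Q \, ds = \frac{1 - |\psi(y)|^2}{2 y} \le \frac{1}{2 y} \, .
\]
The function $|p_D|^2$ is convex, zero at $0$ and positive elsewhere, so $|p_D(y)|^2 / y$ is positive and non-decreasing. In~\ref{weyl:c} we have $p = c_1 \psi + c_2 p_D$ with $c_2 \ne 0$, and the claim follows.

Finally, let $\gamma$ be the mass in~\ref{weyl:d}. By~\ref{f:pick} and~\eqref{eq:taylor}, $\psi(y, i \xi) \to 1 - \gamma y$ as $\xi \to 0^+$. Thus $(1 - \gamma y)^2 \le 1 - y / R$ for all $y < R$, and letting $y \to R^-$ we find that $\gamma = 1 / R$.
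\end{proof}

\section{Harmonic extensions}
\label{sec:pde}

For real $\xi \ne 0$ let $\ph_\xi(y) = e^{-i \xi B(y)} \psi(y, i \xi)$. This function solves~\eqref{eq:ode}, and we have $\ph_{-\xi} = \overline{\ph_\xi}$, $|\ph_\xi| = |\psi|$ and $|\ph_\xi'| = |\xi \omega|$. Our first lemma contains Proposition~\ref{prop:harm}.

\begin{lemma}
\label{lem:ext}
Let $f \in \leb^2(\R)$. A Borel function $u$ is harmonic with $u(\cdot, 0) = f$ if and only if, for each $y \in [0, R)$, the Fourier transform of $u(\cdot, y)$ is $\hat{f}(\xi) \ph_\xi(y)$.
\end{lemma}

\begin{proof}
We first rewrite condition~\ref{harm:c} of Definition~\ref{def:harm} for a function $u$ which satisfies~\ref{harm:a} and~\ref{harm:b}. On $(0, R)$, the continuous $\leb^2(\R)$-valued map $y \mapsto \tilde{u}(\cdot, y)$ is a primitive of $\partial_y \tilde{u}$. By integrating the Fourier transform of $\partial_y \tilde{u}$ with respect to $y$, we obtain a Borel function $P(\xi, y)$ which is the Fourier transform of $\tilde{u}(\cdot, y)$ for every $y \in (0, R)$, and which is locally absolutely continuous in $y$ for almost every $\xi$. The Fourier transforms of $u(\cdot, y)$ and $(\partial_y \tilde{u})(\cdot - B(y), y)$ are then $U = e^{-i \xi B} P$ and $\partial_y U + i \xi b U$.

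For $v(x, y) = v_1(x) v_2(y)$, the theorems of Plancherel and Fubini turn the left-hand side of~\eqref{eq:weak} into $(2 \pi)^{-1} \int \Lambda(\xi) \hat{v}_1(-\xi) d\xi$, where
\[
 \Lambda(\xi) = \int_0^R \bigl(U v_2'' + 2 i \xi b \, \partial_y U \, v_2\bigr) dy - \xi^2 \int_{(0, R)} U v_2 \, a(dy)
\]
and $(1 + \xi^2)^{-1} \Lambda \in \leb^2(\R)$. Sums of products $v_1 v_2$ are dense among test functions, so~\ref{harm:c} holds if and only if $\Lambda = 0$ almost everywhere for each $v_2$. It is enough to use a countable dense family of functions $v_2$. Hence~\ref{harm:c} means that, for almost every $\xi$, the function $U(\xi, \cdot)$ is a distributional solution of~\eqref{eq:ode} in $(0, R)$.

Suppose that $u$ is harmonic, and let $y_n \to R^-$. By~\ref{harm:a} and Fatou's lemma, for almost every $\xi$ the number $\liminf_n |U(\xi, y_n)|$ is finite if $R = \infty$, and zero if $R < \infty$. Lemma~\ref{lem:weyl}\ref{weyl:c} then gives $U(\xi, y) = c(\xi) \ph_\xi(y)$, and continuity at $y = 0$ shows that $c = \hat{f}$.

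Conversely, let $u(\cdot, y)$ have Fourier transform $\hat{f}(\xi) \ph_\xi(y)$. Condition~\ref{harm:a} follows from $|\ph_\xi(y)|^2 \le 1 - y / R$ by dominated convergence. The Fourier transform of $\tilde{u}(\cdot, y)$ is $\hat{f}(\xi) \psi(y, i \xi)$, so~\ref{harm:b} follows from the integral bound in Lemma~\ref{lem:weyl}\ref{weyl:b}. Condition~\ref{harm:c} holds because $\ph_\xi$ solves~\eqref{eq:ode}.
\end{proof}

\begin{lemma}
\label{lem:dn}
If $m$ is the Weyl function of $L$, then the Dirichlet-to-Neumann operator of $L$ is the Fourier multiplier with symbol $i \xi \, m(i \xi)$ and maximal domain in $\leb^2(\R)$.
\end{lemma}

\begin{proof}
Put $\alpha = a(\{0\})$ and
\[
 k(\xi) = -\ph_\xi'(0^+) = -i \xi \, \omega(0^+) = -i \xi \, m(i \xi) - \alpha \xi^2 .
\]
By Lemma~\ref{lem:weyl}\ref{weyl:b}, $\re k \ge 0$ and $|\ph_\xi'| \le |k(\xi)|$ on $(0, R)$. Thus $(\ph_\xi(y) - 1) / y$ is bounded by $|k(\xi)|$ and tends to $-k(\xi)$ as $y \to 0^+$. It follows that the limit in~\eqref{eq:dn} exists if and only if $k \hat{f} \in \leb^2(\R)$, and that its Fourier transform is then $-k \hat{f}$. Hence $K$ has symbol $-(\alpha \xi^2 + k)$, and its domain is given by the conditions $\alpha \xi^2 \hat{f}, k \hat{f} \in \leb^2(\R)$. This is the maximal domain, because $\re k \ge 0$ implies $|\alpha \xi^2 + k| \ge \max\{\alpha \xi^2, |k|\}$.
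\end{proof}

The last lemma is known~\cite{r83,k19}, and its proof is a short computation.

\begin{lemma}
\label{lem:symbol}
The symbols of operators of class $\dns$ are exactly the functions $i \xi \, m(i \xi)$, $\xi \ne 0$, where $m$ is a Pick function.
\end{lemma}

\begin{proof}
By Bernstein's theorem, the kernels allowed in Definition~\ref{def:cm} are
\[
 \nu(s) = \int_{\{\lambda : \lambda s > 0\}} |\lambda| e^{-\lambda s} \mu(d\lambda) ,
\]
where $\mu \ge 0$ is a measure on $\R \setminus \{0\}$. The integrability condition on $\nu$ is equivalent to $\int (1 + \lambda^2)^{-1} \mu(d\lambda) < \infty$. With $z = i \xi$, Fubini's theorem transforms~\eqref{eq:symbol} into
\[
 \frac{\hat{K}(\xi)}{z} = \alpha z + \beta - \frac{\gamma}{z} + \int \biggl(\frac{1}{\lambda - z} - \frac{1 - (1 + |\lambda|) e^{-|\lambda|}}{\lambda}\biggr) \mu(d\lambda) .
\]
The last fraction differs from $\lambda / (1 + \lambda^2)$ by $O(1 / (1 + \lambda^2))$. Up to a change of the real constant, this is the general expression~\eqref{eq:pick}, with $c = \alpha$ and $\rho = \gamma \delta_0 + \mu$.
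\end{proof}

By Lemmas~\ref{lem:dn} and~\ref{lem:symbol}, Theorem~\ref{thm:main} says precisely that the map which assigns to $L$ its Weyl function is a bijection from $\ops$ onto the set of Pick functions. It thus remains to prove parts~\ref{ode:b} and~\ref{ode:c} of Theorem~\ref{thm:ode}.

\section{Uniqueness of the coefficients}
\label{sec:unique}

We begin with the growth lemma.

\begin{lemma}
\label{lem:growth}
Let $F_1$ and $F_2$ be entire functions whose difference is of exponential type. Assume that $\log^+ |F_1(z)| = o(|z|)$ along each ray, and that
\[
 \min\{|F_1(z)|, |F_2(z)|\} \le \frac{C}{|\im z|} \qquad (z \in \C \setminus \R) .
\]
Then $F_1$ or $F_2$ vanishes identically.
\end{lemma}

\begin{proof}
We may take $C = 1$. If one of the functions is a non-zero constant, then the other is of exponential type and tends to zero along each ray, so it is zero by~\ref{f:pl}. We therefore assume that neither function is constant, and we derive a contradiction.

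Choose a smooth convex function $\Phi$ such that $\Phi(s) = 0$ for $s \le 0$ and $0 < \Phi(s) \le s$ for $s > 0$. Let
\[
 u_j(t, \thet) = \Phi\bigl(\log |F_j(e^{t + i \thet})|\bigr) , \qquad I_j(t) = \int_0^{2 \pi} (u_j(t, \thet))^2 d\thet .
\]
The function $u_j$ is smooth, non-negative and subharmonic, and it is non-constant by Liouville's theorem. Since $|F_j| \le |\im z|^{-1} + |F_1 - F_2|$, for $t \ge 0$ we have $e^{-t} u_j \le C' - \log |\sin \thet|$, which is square-integrable in $\thet$. By dominated convergence,
\begin{equation}
\label{eq:upper}
 I_1(t) = o(e^{2 t}) , \qquad I_2(t) = O(e^{2 t}) \qquad (t \to \infty) .
\end{equation}
Furthermore,
\[
 I_j'' = \int_0^{2 \pi} \Delta(u_j^2) d\thet \ge 2 \int_0^{2 \pi} \bigl((\partial_t u_j)^2 + (\partial_\thet u_j)^2\bigr) d\thet .
\]
Thus $I_j$ is convex and not affine. As it is bounded near $-\infty$, we have $I_j'(t) > 0$ for large $t$.

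Fix a large $t$, and let $\ell_j > 0$ be the measure of the set of $\thet$ in the circle where $u_j(t, \thet) > 0$. Put $\kappa_j = \pi / \ell_j$ if $u_j(t, \cdot)$ has a zero, and $\kappa_j = 0$ otherwise. Wirtinger's inequality, applied on each arc where $u_j > 0$, gives $\int (\partial_\thet u_j)^2 d\thet \ge \kappa_j^2 \int u_j^2 d\thet$. Therefore
\[
 I_j'' \ge 2 \int_0^{2 \pi} \bigl((\partial_t u_j)^2 + \kappa_j^2 u_j^2\bigr) d\thet \ge 4 \kappa_j \int_0^{2 \pi} u_j \, \partial_t u_j \, d\thet = 2 \kappa_j I_j' .
\]
The functions $u_1$ and $u_2$ can both be positive only where $e^t |\sin \thet| < 1$, and this set has measure at most $2 \pi e^{-t}$. If both $u_1(t, \cdot)$ and $u_2(t, \cdot)$ have zeros, then
\[
 \kappa_1 + \kappa_2 \ge \frac{4 \pi}{\ell_1 + \ell_2} \ge \frac{2}{1 + e^{-t}} \ge 2 - 2 e^{-t} .
\]
If one of them has no zero, then for the other one $\kappa_j \ge e^t / 2 \ge 2$. In either case $(\log(I_1' I_2'))' \ge 4 - 4 e^{-t}$, and so $I_1' I_2' \ge c \, e^{4 t}$ for some $c > 0$ and all large $t$. By convexity $I_j'(t) \le I_j(t + 1)$, and we have reached a contradiction with~\eqref{eq:upper}.
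\end{proof}

The following statement is the core of the proof. It makes no reference to a differential equation.

\begin{proposition}
\label{prop:rigid}
Let $m$ be a Pick function with measure $\gamma \delta_0 + \mu$, where $\mu(\{0\}) = 0$, and let $0 < y < 1 / \gamma$. For $j = 1, 2$, let $N_j$ and $D_j$ be real entire functions of exponential type with $N_j(0) = 1$ and $D_j(0) = y$, and put $\psi_j = N_j + z m D_j$. If $m_j = -N_j / (z D_j)$ and $z D_j \psi_j$ are Pick functions for $j = 1, 2$, then $N_1 = N_2$ and $D_1 = D_2$.
\end{proposition}

\begin{proof}
Write $G_{jk} = D_j \psi_k$ and $g = y (1 - \gamma y) > 0$.

\smallskip

\emph{Step 1. The products $G_{11}$ and $G_{22}$ are Cauchy integrals.} The Pick function $m_0 = m + \gamma / z$ has measure $\mu$, and
\[
 G_{jk} = D_j (N_k - \gamma D_k) + z D_j D_k m_0 .
\]
The first summand is a real entire function, equal to $g$ at $0$. Hence $G_{jk}(i \eps) \to g$ as $\eps \to 0^+$. Moreover, for every $n$ the function
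\begin{equation}
\label{eq:local}
 \frac{G_{jk}(z) - g}{z} - \int_{(-n, n)} \frac{D_j(\lambda) D_k(\lambda)}{\lambda - z} \, \mu(d\lambda)
\end{equation}
extends holomorphically across $(-n, n)$, with real values there. Indeed, this is true of $m_0(z) - \int_{(-n, n)} (\lambda - z)^{-1} \mu(d\lambda)$, and the difference quotient of $D_j D_k$ at $\lambda$ and $z$ is entire in $z$.

By~\eqref{eq:local} and Stieltjes inversion, the Pick function $z G_{jj}$ has measure $\lambda^2 D_j^2 \mu(d\lambda)$. Let $c_{jj} \ge 0$ be its coefficient $c$ in~\eqref{eq:pick}. Taking the imaginary part of~\eqref{eq:pick} at $z = i \eps$ and dividing by $\eps$, we obtain
\[
 \re G_{jj}(i \eps) = c_{jj} + \int \frac{\lambda^2}{\lambda^2 + \eps^2} \, D_j^2 \, d\mu .
\]
Letting $\eps \to 0^+$ gives $g = c_{jj} + \int D_j^2 d\mu$. In particular $\int |D_j D_k| d\mu \le g$, and we may define, for all $j$ and $k$,
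\[
 c_{jk} = g - \int D_j D_k \, d\mu , \qquad \Gamma_{jk}(z) = g + \int \frac{z}{\lambda - z} \, D_j(\lambda) D_k(\lambda) \mu(d\lambda) .
\]
Since $|z / (\lambda - z)| \le |z| / |\im z|$, we have
\begin{equation}
\label{eq:gamma}
 |\Gamma_{jk}(z)| \le \frac{2 g |z|}{|\im z|} \, , \qquad \Gamma_{jk}(z) \to c_{jk} \quad \text{along each ray.}
\end{equation}
Observe that
\[
 z \Gamma_{jj}(z) = c_{jj} z + \int \biggl(\frac{1}{\lambda - z} - \frac{1}{\lambda}\biggr) \lambda^2 (D_j(\lambda))^2 \mu(d\lambda) .
\]
Thus $z \Gamma_{jj}$ and $z G_{jj}$ are Pick functions with the same measure and the same linear coefficient. Both tend to zero as $z = i \eps \to 0$, and so $G_{jj} = \Gamma_{jj}$.

\smallskip

\emph{Step 2. Two entire functions.} By~\eqref{eq:local}, the functions
\[
 F_1 = \frac{G_{12} - \Gamma_{12}}{z} \, , \qquad F_2 = \frac{G_{21} - \Gamma_{12}}{z}
\]
are entire. Their difference $(D_1 N_2 - D_2 N_1) / z$ is of exponential type. We have
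\begin{equation}
\label{eq:product}
 G_{12} G_{21} = G_{11} G_{22} = \Gamma_{11} \Gamma_{22} ,
\end{equation}
so by~\eqref{eq:gamma}, at each point one of $|G_{12}|$, $|G_{21}|$ is at most $2 g |z| / |\im z|$. Consequently,
\[
 \min\{|F_1(z)|, |F_2(z)|\} \le \frac{4 g}{|\im z|} \, .
\]

\smallskip

\emph{Step 3. One of them grows slowly.} As $g > 0$, the Pick function $z G_{jj}$ has no zeros, and $h_j = -1 / (z G_{jj})$ is a Pick function. The identity $z G_{jj} = z^2 D_j^2 (m - m_j)$ shows that $D_j$ has no zeros in $\C_+$. Every Pick function $h$ satisfies $|h + i| \ge \max\{1, |h|\}$ in $\C_+$, and so, in $\C_+$,
\[
 |D_j|^{-2} = |z|^2 \, |m - m_j| \, |h_j| \le 2 \, |z + i|^2 \, |m + i| \, |m_j + i| \, |h_j + i| .
\]
If $H_j$ is the logarithm of the right-hand side, then $H_j$ and $H_j + 2 \log |D_j|$ are non-negative harmonic functions in $\C_+$. By~\ref{f:poisson} and symmetry, there are real numbers $\tau_j$ such that
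\[
 r^{-1} \log |D_j(r e^{i \thet})| \to \tau_j |\sin \thet|
\]
along each ray. Interchanging the indices $1$ and $2$ interchanges $F_1$ and $F_2$, so we may suppose that $\tau_1 \le \tau_2$. Since $z F_1 = \Gamma_{22} D_1 / D_2 - \Gamma_{12}$, it follows from~\eqref{eq:gamma} that $\log^+ |F_1(z)| = o(|z|)$ along each ray. Lemma~\ref{lem:growth} now tells us that $F_1 = 0$ or $F_2 = 0$.

\smallskip

\emph{Step 4. Limits at infinity.} The order of $\tau_1$ and $\tau_2$ plays no further role, so we may suppose that $F_1 = 0$, that is, $G_{12} = \Gamma_{12}$. We claim that
\begin{equation}
\label{eq:amgm}
 2 c_{12} \le c_{11} + c_{22} .
\end{equation}
This is obvious if $c_{12} \le 0$. If $c_{12} > 0$, then~\eqref{eq:gamma} and~\eqref{eq:product} show that
\[
 z F_2 = G_{21} - G_{12} \to \frac{c_{11} c_{22}}{c_{12}} - c_{12}
\]
along each ray. The function $F_2 = F_2 - F_1$ is thus of exponential type and tends to zero along each ray, and by~\ref{f:pl} it is zero. Hence $c_{12}^2 = c_{11} c_{22}$, which implies~\eqref{eq:amgm}.

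By the definition of $c_{jk}$ and~\eqref{eq:amgm},
\[
 \int (D_1 - D_2)^2 d\mu = 2 c_{12} - c_{11} - c_{22} \le 0 .
\]
Therefore $D_1 = D_2$ almost everywhere with respect to $\mu$, and so $\Gamma_{11} = \Gamma_{12} = \Gamma_{22}$. In other words, $D_1 \psi_1 = D_1 \psi_2 = D_2 \psi_2$. None of the factors vanishes in $\C_+$, so $\psi_1 = \psi_2$ and $D_1 = D_2$, and then also $N_1 = N_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ode}\ref{ode:b}]
Let $L_1$ and $L_2$ have the same Weyl function. By Lemma~\ref{lem:weyl}\ref{weyl:d}, they have the same $R = 1 / \gamma$. For every $y \in (0, R)$, the hypotheses of Proposition~\ref{prop:rigid} hold by~\eqref{eq:taylor} and Lemma~\ref{lem:weyl}\ref{weyl:a}, and hence $N_1(y, \cdot) = N_2(y, \cdot)$. By~\eqref{eq:taylor}, the functions $B(y)$ and $\int_0^y a([0, s)) ds$ are the same for both operators. They determine $b$ and $a$, including the atom $a(\{0\})$.
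\end{proof}

\section{Existence of the coefficients}
\label{sec:exist}

We treat rational functions first, and then we pass to the limit.

\begin{lemma}
\label{lem:rational}
Every function $m(z) = c z + d + \sum_{j = 1}^n c_j / (\lambda_j - z)$, with $c \ge 0$, $c_j > 0$, $d \in \R$ and distinct real $\lambda_j$, is a Weyl function.
\end{lemma}

\begin{proof}
We use induction on $n$. Adding $c \delta_0$ to $a$ adds $c z$ to the Weyl function, so we may assume that $c = 0$. On an interval starting at $0$ where $b = -d$ and $a(dy) = d^2 dy$, the solution with initial values $(1, m)$ is
\[
 p(y) = 1 + y z (m - d) , \qquad w(y) = d \cdot p(y) + m - d .
\]
If $n = 0$, then $p = 1$, and these coefficients on $[0, \infty)$ have Weyl function $m$.

If $n \ge 1$, write $-1 / (m - d) = \ell z + h$, where $\ell = 1 / \sum c_j$ and $h$ is a rational Pick function of degree $n - 1$. We use the above coefficients on $[0, \ell)$, so that $p(\ell) = -(m - d) h$. If $h = 0$, we take $R = \ell$. Otherwise $w(\ell) / p(\ell) = d - 1 / h$ is a rational Pick function with at most $n - 1$ finite poles, and so it is the Weyl function of some operator. We append the coefficients of that operator, shifted by $\ell$. For $z = i \xi$, the solution continues beyond $\ell$ as a multiple of an admissible one.
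\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ode}\ref{ode:c}]
Let $m$ be a Pick function. Approximating the finite measure $(1 + \lambda^2)^{-1} \rho(d\lambda)$ weakly by finitely supported ones, we find rational Pick functions $m_n$ which converge to $m$ pointwise. By Lemma~\ref{lem:rational}, $m_n$ is the Weyl function of an operator with parameters $R_n$, $a_n$, $b_n$. Put $A_n(y) = a_n([0, y))$ for $y < R_n$, and $A_n(y) = \infty$ for $y \ge R_n$. By Helly's theorem, after passing to a subsequence, $A_n$ converges pointwise to a non-decreasing function $A : [0, \infty) \to [0, \infty]$. Let $R = \sup\{y : A(y) < \infty\}$.

\smallskip

\emph{Step 1. Estimates.} Fix $z = i \xi$ with $\xi > 0$, and let $M = \sup_n |m_n(z)|$. The corresponding solutions from Lemma~\ref{lem:weyl} satisfy $|\psi_n| \le 1$ and $|\omega_n| \le M$. We set $\psi_n(y) = 0$ for $y \ge R_n$. By~\eqref{eq:real}, $|\psi_n|$ is then Lipschitz continuous on $[0, \infty)$ with constant $\xi M$.

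We have $|b_n \psi_n|^2 \le 2 |b_n \psi_n + \omega_n|^2 + 2 M^2$ and $0 \le \im(\bar{\psi}_n \omega_n) \le M$. Hence monotonicity of $|\psi_n|$ and~\eqref{eq:energy} give
\[
 |\psi_n(y)|^2 A_n(y) \le \int_{[0, y)} |\psi_n|^2 da_n \le \frac{2 M}{\xi} + 2 M^2 y \qquad (y < R_n) .
\]
It follows that $\psi_n(y) \to 0$ for every $y > R$. Since $\psi_n(0) = 1$, the Lipschitz bound shows that $R > 0$. If $R < \infty$, it also shows that
\begin{equation}
\label{eq:end}
 \limsup_{n \to \infty} |\psi_n(y)| \le \xi M (R - y) \qquad (y < R) .
\end{equation}

\smallskip

\emph{Step 2. The coefficients.} Let $a$ be the measure on $[0, R)$ with $a([0, y)) = A(y^-)$ for $y \in (0, R)$. Then $a_n \to a$ weakly on $[0, y)$ for each continuity point $y \in (0, R)$ of $A$. Since $\int_0^y b_n^2 ds \le A_n(y)$, along a further subsequence $b_n$ converges weakly in $\leb^2(0, y)$ to a function $b$, for all $y < R$. By weak lower semicontinuity of the norm, $\int_{y_1}^{y_2} b^2 ds \le a([y_1, y_2))$ for all continuity points $0 < y_1 < y_2 < R$. Thus $R$, $a$ and $b$ define an operator $L \in \ops$, which does not depend on $\xi$.

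\smallskip

\emph{Step 3. The Weyl function.} Fix $z = i \xi$ again. By~\eqref{eq:sys}, on compact subintervals of $[0, R)$ and for large $n$, the derivatives $\psi_n'$ are bounded in $\leb^2$ and the variations of $\omega_n$ are bounded. Along a subsequence, $\psi_n \to p$ locally uniformly and $\omega_n \to w$ pointwise and boundedly. At continuity points of $A$ we can therefore pass to the limit in
\begin{align*}
 \psi_n(y) & = 1 + z \int_0^y (b_n \psi_n + \omega_n) ds , \\
 \omega_n(y) & = m_n(z) - z \int_{[0, y)} \psi_n \, da_n - z \int_0^y b_n \omega_n \, ds .
\end{align*}
After a change of $w$ on a countable set, $(p, w)$ is the solution of~\eqref{eq:sys} for $L$ with initial values $(1, m(z))$. It is admissible, by the bound $|p| \le 1$ and by~\eqref{eq:end}. As $\xi > 0$ was arbitrary, $m$ is the Weyl function of $L$.
\end{proof}

This completes the proof of Theorem~\ref{thm:ode}, and with it the proof of Theorem~\ref{thm:main}.

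\end{document}
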